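# Batch-Parallel Euler Tour Trees by Rebuilding

Claude

*Autonomous unpublished manuscript*

## Abstract

The batch-parallel dynamic trees problem asks for a representation of a forest in which many edges can be inserted or deleted at once. Tseng, Dhulipala, and Blelloch proved that Euler tour trees handle $k$ such updates on $n$ vertices in $O(k\log(1+n/k))$ expected work and $O(\log n)$ depth with high probability. We give a simpler proof of their theorem, including its extensions to connectivity and subtree queries.

The original proof, and a recent one by De Man and Dhulipala, develop separate concurrent algorithms for joining and for splitting sequences, and then add a pass that repairs augmented values. We use one algorithm for all three tasks. It discards the ancestors of the affected leaves in a random binary tree and rebuilds them by static list contraction. Each rebuilt node is the meeting point of exactly two threads, so correctness is a short induction. Both cost bounds follow from counting records in a random sequence.

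## 1 Introduction

Sleator and Tarjan [14] posed the problem of answering queries about a forest while edges are added (*links*) and removed (*cuts*). Euler tour trees [10, 11] solve it by storing a tour of each tree as a sequence. Tseng, Dhulipala, and Blelloch [17] showed that this approach extends to parallel batches of updates, with no restriction on vertex degrees.

The difficult part of their proof concerns the sequences. Threads search a skip list while other threads change the pointers being searched, and joins and splits each need an invariant that tracks all partly finished operations. De Man and Dhulipala [6] recently obtained the same bounds with treaps. Their threads also edit a shared structure, and their analysis has to account for overlapping paths and retried updates.

This paper avoids such interference. We make all the requested changes to a plain linked list first. The tree over the new list is then uniquely determined, and any subtree can locate its parent by one comparison. Most of the old subtrees are still valid, and we build the remaining nodes from the bottom up.

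The proof has two parts.

**One algorithm for all sequence updates.** We process any mixture of $k$ joins, splits, and value updates on $n$ elements in $O(k\log(1+n/k))$ expected work and $O(\log n)$ depth with high probability (Theorem 2). Sequences may be cyclic and may be augmented with any associative function. No thread retries an operation, and every node that is built belongs to the final structure.

**A short reduction from forests to sequences.** A batch of links or cuts amounts to $O(k)$ changes in circular adjacency lists, each of which changes one link of a tour. This gives the full bounds of [17] for updates and queries (Theorem 3). The only result we use without proof is parallel semisorting, which [6] and [17] also use.

## 2 Related Work

### 2.1 Sequences

The skip lists of Tseng et al. [17] have a join algorithm, a split algorithm, and a third algorithm for augmented values. We borrow the traversal used in the third, which marks ancestors on the way up and visits them on the way down.

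De Man and Dhulipala [6] join treaps by interleaving spines concurrently, retrying when threads collide at a root. They split in two phases: threads compete for child pointers using priorities and marked pointers, and a cleanup phase then restores the parent pointers. Augmentation is added separately. Their sequences are acyclic, so their general Euler tour algorithm also has a step that detects cycles.

**Cartesian trees.** Our tree is a Cartesian tree [18] on the links of a list. With random priorities it is a treap, and analyzing its ancestors through records is standard [12]. It is also the dependence tree of list contraction in random order [13]. The rule by which we build it, in which the second child to arrive continues upward, appears in Apetrei's construction of bounding volume hierarchies [4] and in the list contraction algorithm of Blelloch et al. [5]. Both of those algorithms are static. Our observation is that the same rule, restarted from the surviving subtrees, already gives the batch-dynamic bounds.

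### 2.2 Dynamic Trees

Replacing the clusters above an update is a familiar idea from topology trees [8] and top trees [2]. Batch-parallel structures based on contraction [1, 3, 7] propagate changes through successive rounds, and they also support path queries. Our rebuilding has no rounds to synchronize.

We use Tarjan's tours [15], which have a loop at every vertex, and we read them off adjacency lists by the rule of Tarjan and Vishkin [16]. The changes that we make to the tours are those of [17], expressed in terms of adjacency lists.

## 3 Preliminaries

We use the model of [17], the Multi-Threaded Random-Access Machine. Threads share a memory, fork and join in nested fashion, and interleave their instructions arbitrarily. ***Work*** counts all instructions, and ***depth*** counts those on a longest path of the computation DAG. The atomic instruction $\mathrm{CAS}(\&x,a,b)$ replaces $x$ by $b$ if $x=a$ and reports whether it did so. Allocating or freeing a record and evaluating the augmenting function take constant time.

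A cost is $O(\log n)$ ***with high probability*** (w.h.p.) if, for every $c\ge1$, it is $O(c\log n)$ with probability at least $1-n^{-c}$. We assume that $n\ge2$ and that batches have size $k=O(n)$. Larger batches of connectivity or representative queries add $O(k)$ to the work. As with skip lists, the adversary is oblivious: the requests, and the order in which a semisort returns equal keys, do not depend on the structure's random priorities.

**Parallel Primitives.** A ***semisort*** permutes an array so that records with the same key are consecutive. Given uniformly random hashing, $m$ records can be semisorted in $O(m)$ expected work and, for every $c\ge1$, in $O(c\log m)$ depth with probability at least $1-m^{-c}$ [5, Main Theorem]; see also [9]. For $2\le m\le 2n$, replacing $c$ by $c\log_m(2n)$ shows that the depth is $O(\log n)$ w.h.p.

## 4 Sequences and Merge Forests

### 4.1 Batch-Parallel Sequence Interface

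We maintain at most $n$ *elements* connected by directed *links*. Each element has at most one incoming and one outgoing link, stored in its `prev` and `next` fields. A *sequence* is a component, so it is a path or a cycle. Elements carry values from a domain $D$ with an associative function $f:D^2\to D$. There are three operations.

- **Rewire** takes $k$ changes, each of which removes a link, adds a link, or sets a value. Removals take effect first, and the outcome must again consist of paths and cycles. BatchSplit, BatchJoin, and BatchUpdateValue of [17] are special cases.
- **BatchFindRep** takes $k$ elements and returns a representative for each. Two representatives are equal exactly when the elements are in the same sequence.
- **BatchQueryValue** takes $k$ pairs $(x,y)$ with $y$ reachable from $x$. For each pair it combines, under $f$, the values from $x$ forward to $y$.

### 4.2 Merge Forests

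Every element receives an independent uniform *priority* in $[0,1]$ when it is created. (Appendix A shows that $O(\log n)$ bits suffice.) A link $x\to y$ has the priority of $x$, and an absent link has priority $\infty$.

The *merge forest* is defined by the following scan, which is used only in the analysis. Begin with each element as a one-element *segment*; these are the leaves. Take the links in increasing order of priority. If a link leads from a segment $A$ to a different segment $B$, replace both by their concatenation $AB$, which becomes their parent. If it leads from $A$ back to $A$, skip it. Only the highest link of a cycle is skipped, and each sequence ends up as one binary tree.

For example, the path $a\to b\to c\to d$ with link priorities $0.2,\,0.9,\,0.5$ has the tree $((ab)(cd))$. Adding $d\to a$ with priority $0.7$ changes the tree to $((cd)(ab))$.

**Definitions.** We identify a node with its segment. Its *boundary links* are the link entering its first element and the link leaving its last. For a node $u$, we denote their priorities by $\mathrm{in}(u)$ and $\mathrm{out}(u)$.

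**Lemma 1.** *Let $u$ be a node of the merge forest.*

*(a) If $\mathrm{in}(u)=\mathrm{out}(u)$, then $u$ is a root. Otherwise the lower boundary link of $u$ creates its parent.*

*(b) If an update neither adds nor removes a link touching an element of $u$, then the subtree of $u$ also appears in the new merge forest.*

*Proof.* When $u$ is formed, neither boundary link has been scanned, and nothing happens to $u$ until one is. If their priorities are equal, then both are absent or they are the same link, so $u$ is never merged. Otherwise the lower one is scanned first, and it connects $u$ to a different segment. This proves (a).

Until $u$ is formed, its elements are merged only with each other. The new scan meets the same links at these elements in the same order, so it makes the same merges. This proves (b). ∎

**Representation.** A node stores `parent`, `left`, and `right` pointers, its `first` and `last` elements, the combined value `val` of its segment, and a bit `mark`. Thus $\mathrm{in}$ and $\mathrm{out}$ take constant time. Each element also has a pointer `slot`, which serves as the meeting point for its outgoing link. Between operations all marks are false and all slots are null. An element with no links is a one-node tree, which can be created or freed in constant time.

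### 4.3 Algorithms

Fix an array $X$ of elements. An internal node is *dirty* if it contains an element of $X$. Deleting the dirty nodes breaks the trees that meet $X$ into subtrees, whose roots we call *pieces*. Every element of $X$ is a piece, and every other piece is disjoint from $X$.

**Algorithm 1.** Calls Action on every piece, together with the root of its tree.

```
procedure ForEachPiece(X, Action)
    for i in 1..|X| in parallel
        top[i] = null;  u = X[i]
        while u ≠ null and CAS(&u.mark, false, true)
            if u.parent = null then top[i] = u
            u = u.parent
    for i in 1..|X| in parallel
        if top[i] ≠ null then Descend(top[i], top[i], Action)

procedure Descend(u, root, Action)
    dirty = u.mark and u is not a leaf
    u.mark = false
    if dirty then
        for w in {u.left, u.right} in parallel
            Descend(w, root, Action)
    else Action(u, root)
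```

The thread that marks a node proceeds to its parent. The first loop therefore marks exactly the elements of $X$ and the dirty nodes, and it records each marked root once. The second loop starts after the first has ended. It visits each dirty node and each piece once and clears all marks. Our actions never write the mark or the children of an existing node, so they cannot disturb this traversal.

**Rewire.** Algorithm 2 changes the lists and then starts one climbing thread at each piece. The call Merge$(a,b)$ returns a fresh unmarked node for the segment $ab$. It fills in that node's children, `first`, `last`, and `val` from $a$ and $b$, and makes it their parent. Each dirty node is freed when its call to Descend returns.

**Algorithm 2.** Applies a batch of splits, joins, and value updates.

```
procedure Rewire(changes)
    X = both ends of each changed link, and each element given a new value
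    in parallel, clear next and prev for the removed links
    in parallel, set next and prev for the added links, and set the new values
    ForEachPiece(X, Climb)                    // Climb ignores the old root

procedure Climb(u)
    while in(u) ≠ out(u)
        if out(u) < in(u) then x = u.last else x = u.first.prev
        if CAS(&x.slot, null, u) then return  // first to arrive
        w = x.slot;  x.slot = null            // second to arrive
        if x = u.last then u = Merge(u, w) else u = Merge(w, u)
    u.parent = null
```

**Theorem 1.** *Under every interleaving, Rewire produces the merge forest $F'$ of the new sequences, with correct values and with all slots null.*

*Proof.* By Lemma 1, an old tree that avoids $X$ is a tree of $F'$. Each piece is a leaf or avoids $X$, so by Lemma 1(b) its subtree appears in $F'$. All fields in that subtree are correct, except possibly the parent pointer of the piece. These trees and subtrees partition the elements. Hence the remaining nodes of $F'$, which we call *missing*, are the proper ancestors of pieces. Each child of a missing node is a piece or is missing.

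Say that a thread in Climb *holds* the node in its variable $u$. Each piece is handed to one thread. By Lemma 1(a), a thread holding a root of $F'$ clears its parent pointer and stops. A thread holding any other node of $F'$ goes to the slot of the link that creates the node's parent, and different parents have different slots.

By induction on the steps of the execution, only nodes of $F'$ are held, each by at most one thread. Indeed, as long as this is true, the slot of a missing node $p$ is accessed only by the holders of its two children. The earlier CAS succeeds, and that thread stops. The later CAS fails, and that thread reads the sibling, empties the slot, builds $p$ correctly, and becomes its only holder.

In particular, $p$ is built and held if both of its children are ever held. Induction on height now shows that every missing node is built exactly once and that its slot is left null. ∎

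**Finding representative nodes.** Run ForEachPiece on the queried elements, with an action that writes `root` into a spare field of the piece. Each queried element then reads its own field. The representative is the root, so for a path it also supplies the first and last elements.

**Querying values.** Each query $(x,y)$ runs in its own thread and only reads the forest. If $x=y$, it returns that element's value. Otherwise it lists the two paths to the root and finds the lowest common ancestor $z$.

If $x$ lies to the left of $y$, take the parts of these paths that end at the children of $z$. The range consists, in order, of $x$, the subtrees hanging to the right of its path from bottom to top, the subtrees hanging to the left of $y$'s path from top to bottom, and $y$. If $x$ lies to the right of $y$, the range wraps around a cycle, and the same description applies with both paths extended to the root. In either case we combine the stored values, in time linear in the depths of $x$ and $y$.

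**Theorem 2.** *On at most $n$ elements, Rewire and BatchFindRep process a batch of size $k$ in $O(k\log(1+n/k))$ expected work, and BatchQueryValue does so in $O(k\log n)$ expected work. All three have $O(\log n)$ depth w.h.p.*

*Proof.* Let $M$ be the number of dirty nodes. A tree that meets $X$ has one more piece than it has dirty nodes, so there are at most $M+|X|$ pieces. There are fewer missing nodes than pieces. Algorithms 1 and 2 spend constant work per entry of $X$, dirty node, piece, and missing node, for a total of $O(k+M)$.

A path in the computation goes up an old tree, down an old tree, and, in Rewire, up a new tree. The depth is thus $O(1+h+h')$, where $h$ and $h'$ are the heights of the old and new forests.

Appendix B shows that $\mathbb E[M]=O(k\log(1+n/k))$ and that both heights are $O(\log n)$ w.h.p. For a single element, the first bound says that its expected depth is $O(\log n)$. This and the height bound give the cost of value queries. ∎

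## 5 Batch-Parallel Euler Tour Trees

**Batch-Parallel Dynamic Trees Interface.** We maintain a forest $G$ on $n$ vertices, initially without edges. Vertices and edges carry values from $D$, and $f$ is now also commutative. Each operation takes a batch of size $k$.

- **BatchLink** inserts edges whose addition leaves $G$ acyclic.
- **BatchCut** deletes distinct edges of $G$.
- **BatchConnected** reports, for each given pair of vertices, whether they share a tree.
- **BatchUpdateValue** sets the values of distinct vertices or edges.
- **BatchSubtree** takes pairs $(u,p)$ of adjacent vertices. For each pair it combines the values in the component of $u$ in $G-\{u,p\}$, the forest with that edge removed.

**Euler Tours.** Each edge $\{u,v\}$ gives two *arcs* $(u,v)$ and $(v,u)$, and each vertex gives a loop arc $(v,v)$. Write $\bar a$ for the reverse of an arc $a$. The *ring* of $v$ is a circular doubly linked list of the arcs leaving $v$, in any order. We define a second set of links on the arcs, the *tour links*, by the rule

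$$
a\to b\ \text{ is a ring link}\quad\Longleftrightarrow\quad \bar a\to b\ \text{ is a tour link}. \tag{1}
$$

**Lemma 2.** *The arcs of each tree of $G$ form one cycle of tour links. For an edge $\{u,p\}$, the arcs strictly after $(p,u)$ and before $(u,p)$ on this cycle are exactly those of the component of $u$ in $G-\{u,p\}$.*

*Proof.* Start with the rings. Process the edges in any order, each time exchanging the successors of the edge's two arcs. The final links are those of (1).

We claim that, throughout, each cycle consists of the arcs leaving the vertices of one component of the processed edges. This holds at the start. Since $G$ is acyclic, the arcs $a=(u,p)$ and $\bar a$ of the next edge lie on different cycles, say $(A\,a)$ and $(B\,\bar a)$. The exchange turns these into the single cycle $(A\,a\,B\,\bar a)$, which proves the claim.

For the second statement, process $\{u,p\}$ last. Then $A$ is the part of the tour between $\bar a$ and $a$, and it consists of the stated arcs. ∎

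### 5.1 Description

**Construction.** We store the rings as ordinary linked lists and the tours in the structure of Section 4. There are fewer than $3n$ arcs. Each arc points to its reverse, an array locates the loops, and a hash table (Appendix A) locates the arcs of an edge. Initially every loop is linked to itself.

By (1), removing or adding a ring link removes or adds one tour link. To perform a batch of links or cuts, it is therefore enough to list $O(k)$ changes to the rings. We apply these directly, removals first, and pass the corresponding tour changes to one call of Rewire. Lemma 2 guarantees that the resulting tours are correct.

**Connectivity queries.** Call BatchFindRep on the loops of the queried vertices and compare the representatives.

**Batch Link.** Create the $2k$ new arcs, enter them in the table, and semisort them by the vertex they leave. Let $a_1,\dots,a_j$ be the group for a vertex $v$. Replace the ring link $(v,v)\to b$ by

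$$
(v,v)\to a_1\to\cdots\to a_j\to b .
$$

One thread per new arc lists its share of these changes in constant time by inspecting its two neighbors in the semisorted array.

**Batch Cut.** Flag the $2k$ arcs to be deleted. We must remove every ring link touching a flagged arc. For each maximal run $a_1\to\cdots\to a_j$ of flagged arcs in a ring, we must also link the predecessor of $a_1$ to the successor of $a_j$. The runs are paths, because every ring contains an unflagged loop.

The only nonlocal task is for $a_1$ to find $a_j$, and Section 4 already solves it. Create a temporary element for each flagged arc, and use Rewire to link those whose arcs are consecutive in a ring. BatchFindRep then returns the last element of each run. Once the rings and tours have been updated, the flagged arcs have no links. We remove them from the table and free them, along with the temporary structure.

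**Augmentation.** Store a vertex's value on its loop. Store an edge's value on one of its arcs, and give the other arc an identity element adjoined to $D$. Value updates are calls to Rewire. By Lemma 2, the subtree query $(u,p)$ is the value query from the tour successor of $(p,u)$ to the tour predecessor of $(u,p)$. To include the edge $\{u,p\}$ itself, query from $(p,u)$ to $(u,p)$ instead.

**Theorem 3.** *A forest on $n$ vertices, of arbitrary degrees, can be maintained in $O(n)$ space so that a batch of $k$ links, cuts, value updates, or connectivity queries takes $O(k\log(1+n/k))$ expected work and $O(\log n)$ depth w.h.p. A batch of $k$ subtree queries takes $O(k\log n)$ expected work and $O(\log n)$ depth w.h.p.*

*Proof.* The updates keep the rings valid and preserve (1), so the answers are correct by Lemma 2. The rings depend only on the requests and the semisorts. Hence the tours and the temporary sequences are independent of the priorities, and Theorem 2 applies to them.

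Each operation makes a constant number of calls to the sequence structure, with batches of size $O(k)$ on fewer than $3n$ elements. Its other steps are a constant number of semisorts, hash table batches, and parallel loops, which take $O(k)$ expected work and $O(\log n)$ depth w.h.p. The space is linear because a merge forest has fewer internal nodes than leaves. ∎

## 6 Discussion

The bounds for batch-parallel Euler tour trees follow from the two local properties in Lemma 1: a node can find its parent from its boundary, and an untouched subtree stays valid. Neither property depends on the kind of update or on whether a sequence is cyclic, which is why one algorithm suffices.

Rewire needs its whole batch in advance, as do the augmented lists and Euler tour trees of [17]. The unaugmented skip lists of [17] additionally let calls of one type start at arbitrary times within a phase. The batch bounds do not involve that property, and we do not claim it for merge forests. We have not measured practical performance.

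## References

[1] U. A. Acar, D. Anderson, G. E. Blelloch, L. Dhulipala, and S. Westrick. Parallel batch-dynamic trees via change propagation. *ESA*, 2020. arXiv:2002.05129.

[2] S. Alstrup, J. Holm, K. de Lichtenberg, and M. Thorup. Maintaining information in fully dynamic trees with top trees. *ACM Transactions on Algorithms*, 2005.

[3] D. Anderson and G. E. Blelloch. Deterministic and work-efficient parallel batch-dynamic trees in low span. arXiv:2306.08786, 2023.

[4] C. Apetrei. Fast and simple agglomerative LBVH construction. *Computer Graphics and Visual Computing*, 2014.

[5] G. E. Blelloch, J. T. Fineman, Y. Gu, and Y. Sun. Optimal (randomized) parallel algorithms in the binary-forking model. *SPAA*, 2020. arXiv:1903.04650.

[6] Q. De Man and L. Dhulipala. Fast and theoretically-efficient batch-parallel link-cut trees, Euler tour trees, and treaps. *SPAA*, 2026. arXiv:2609.14746.

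[7] Q. De Man, A. Sharma, K. N. Gowda, and L. Dhulipala. UFO trees: Practical and provably-efficient parallel batch-dynamic trees. arXiv:2601.10706, 2026.

[8] G. N. Frederickson. Data structures for on-line updating of minimum spanning trees, with applications. *SIAM Journal on Computing*, 1985.

[9] Y. Gu, J. Shun, Y. Sun, and G. E. Blelloch. A top-down parallel semisort. *SPAA*, 2015.

[10] M. R. Henzinger and V. King. Randomized dynamic graph algorithms with polylogarithmic time per operation. *STOC*, 1995.

[11] P. B. Miltersen, S. Subramanian, J. S. Vitter, and R. Tamassia. Complexity models for incremental computation. *Theoretical Computer Science*, 1994.

[12] R. Seidel and C. R. Aragon. Randomized search trees. *Algorithmica*, 1996.

[13] J. Shun, Y. Gu, G. E. Blelloch, J. T. Fineman, and P. B. Gibbons. Sequential random permutation, list contraction and tree contraction are highly parallel. *SODA*, 2015.

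[14] D. D. Sleator and R. E. Tarjan. A data structure for dynamic trees. *Journal of Computer and System Sciences*, 1983.

[15] R. E. Tarjan. Dynamic trees as search trees via Euler tours, applied to the network simplex algorithm. *Mathematical Programming*, 1997.

[16] R. E. Tarjan and U. Vishkin. An efficient parallel biconnectivity algorithm. *SIAM Journal on Computing*, 1985.

[17] T. Tseng, L. Dhulipala, and G. Blelloch. Batch-parallel Euler tour trees. *ALENEX*, 2019. arXiv:1810.10738.

[18] J. Vuillemin. A unifying look at data structures. *Communications of the ACM*, 1980.

## A Algorithm Implementation

Two routine details use the same estimate. Suppose $Z$ counts the successes in at most $n$ trials, each having probability at most $1/n$ conditioned on the earlier ones. Then $\mathbb E[2^Z]\le(1+1/n)^n<3$. So $Z$ is $O(1)$ in expectation and, by Markov's inequality, $O(\log n)$ w.h.p.

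**The edge table.** Hash the fewer than $n$ edges uniformly into $n$ buckets, each a doubly linked list. The estimate bounds the number of other edges in the bucket of any given edge. A lookup scans its bucket. To insert a batch, semisort it by bucket and let one thread per group insert that group's entries, in constant time each. To delete a batch, first look up its entries in parallel and then proceed in the same way. Every batch takes $O(k)$ expected work and $O(\log n)$ depth w.h.p.

**Finite priorities.** Keep only the first $\lceil 2\log_2 n\rceil$ bits of each priority, and break ties by the element's address. List the elements in a fixed order, and let $Z$ count those whose bits equal those of an earlier element. The estimate applies to $Z$, and at most $2Z$ links are involved in ties. Every other link compares with all links exactly as it does under real priorities. Each count of record links in Appendix B therefore grows by at most $2Z$, which affects neither bound.

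## B Merge forest efficiency

From each element, consider the forward and the backward *walk*, which continue to the end of its path or once around its cycle. A walk meets at most $n$ links, and their priorities are independent and uniform. A link is a *record* of a walk if it is higher than every earlier link of that walk.

The link that creates a node is the highest link between consecutive elements of its segment. Hence **every proper ancestor of a leaf $x$ is created by a record of one of the two walks from $x$.** Different nodes are created by different links, so it suffices to count record links.

### B.1 Work

Let $X$ contain $s$ distinct elements, where $1\le s\le\min(n,2k)$, and put $q=1-s/n$. We count high and low links separately, much as [17] separates the high and low levels of a skip list.

In expectation, at most $s$ links have priority above $q$. The $j$-th link of a walk is a record of priority at most $q$ exactly when the first $j$ priorities are all at most $q$ and the last of them is the largest. This has probability $q^j/j$. Summing over the $2s$ walks from $X$ bounds the number $M$ of dirty nodes:

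$$
\mathbb E[M]\;\le\; s+2s\sum_{j\ge1}\frac{q^j}{j}\;=\;s+2s\ln\frac ns\;\le\;3s\log_2\Bigl(1+\frac ns\Bigr).
$$

The last expression increases with $s$, so it is $O(k\log(1+n/k))$.

### B.2 Depth

Let $R$ count the records of a walk with $m\le n$ links. The rank of the $j$-th priority among the first $j$ is uniform and is independent of the relative order of the first $j-1$. So the record events are independent, with probabilities $1/j$, and

$$
\mathbb E[2^R]=\prod_{j=1}^m\Bigl(1+\frac1j\Bigr)=m+1 .
$$

By Markov's inequality and a union bound over the at most $2n$ walks, the probability that some walk has at least $(c+4)\log_2 n$ records is at most $2n(n+1)\,n^{-c-4}\le n^{-c}$. Outside this event, the merge forest has height at most $2(c+4)\log_2 n$.
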